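\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title{Embracing exchange sequences in regular oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the embracing exchange conjecture of B\'erczi and N\'ador for all regular oriented matroids: in rank $r$, any two embracing bases are joined by at most $r$ exchanges. This answers a question of B\'erczi, Knauer, Montejano, and N\'ador, who showed that the conjecture is false in general but true for graphs. The result follows from a non-revisiting path theorem for the associated polyhedra, which may be unbounded. As consequences, a linear program with a totally unimodular augmented matrix of rank $r$ and a finite optimum can be solved from any feasible basis by at most $r$ exchanges that never worsen the objective, and every tope of a regular oriented matroid satisfies the Hirsch bound.
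\end{abstract}

\section{Introduction}

Motivated by a problem of Caoduro, Khodamoradi, Paat, and Shepherd on simplices containing the origin, B\'erczi and N\'ador~\cite{BN25} introduced the following notion. Fix an oriented matroid $\M$ on $E$ and an element $e\in E$. An \emph{$e$-positive circuit} is a circuit that contains $e$ and has only positive elements. A basis $B\subseteq E-e$ is \emph{$e$-embracing} if the circuit $C(B,e)$ contained in $B+e$ can be signed to be $e$-positive. Write $d_e(B,B')$ for the least number of single-element exchanges that lead from $B$ to $B'$ through $e$-embracing bases.

\begin{conjecture}[{\cite[Conjecture~1.2]{BN25}}]\label{conj}
If $\M$ has rank $r$, then $d_e(B,B')\le r$ for all $e$-embracing bases $B,B'$.
\end{conjecture}

B\'erczi, Knauer, Montejano, and N\'ador~\cite{BKMN26} related this distance to the graph of an oriented matroid polyhedron, and so refuted the conjecture with the polyhedron of Klee and Walkup~\cite{KW67}. They confirmed it for graphic and for Lawrence oriented matroids, and asked for any progress on cographic or regular matroids. Our main result settles both cases:

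\begin{theorem}\label{thm:main}
Let $\M$ be a regular oriented matroid of rank $r$, let $e\in E$, and let $B,B'$ be $e$-embracing bases. Then $d_e(B,B')\le r$. Moreover, the exchanges can be chosen so that each inserts an element of $B'$ and no element is inserted twice.
\end{theorem}

The bound is attained whenever $B\cap B'=\emptyset$. To describe the polyhedral statement behind it, represent $\M$ by a totally unimodular matrix $A$ and put
\[
P=\{x\in\R^E\mid Ax=0,\ x\ge 0,\ x_e=1\}.
\]
This realizes the polyhedron $P_{\M^*,e}$ of~\cite{BKMN26}. Its vertices are the incidence vectors of the $e$-positive circuits, which we identify with their supports. We show that any two of them are joined by a path that never returns to a facet it has left:

\begin{theorem}\label{thm:nonrev}
Let $X,Y$ be $e$-positive circuits of a regular oriented matroid. The graph of $P$ contains a path $X=X_0,X_1,\ldots,X_k=Y$ such that, for every $f\in E$, the indices $i$ with $f\notin X_i$ are consecutive. In particular, $k\le\min\{|X|,|Y|\}-1$.
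\end{theorem}

The same path is compatible with every objective function for which $Y$ is optimal. In the language of linear programming this gives the following.

\begin{corollary}\label{cor:lp}
Let $[A_0\mid b]$ be totally unimodular of rank $r$, and consider the program $\min\{c^\top x\mid A_0x=b,\ x\ge0\}$. From any feasible basis, any feasible basis with an optimal basic solution can be reached by at most $r$ exchanges through feasible bases, none of which increases the objective value.
\end{corollary}

A second consequence concerns bounded polytopes. We view a tope of a regular oriented matroid as a cross-section of a chamber of a unimodular hyperplane arrangement. These polytopes include the vertex figures of all polyhedra defined by a totally unimodular matrix.

\begin{corollary}\label{cor:tope}
A tope of a regular oriented matroid that has dimension $d$ and $m$ facets has diameter at most $m-d$.
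\end{corollary}

In Corollary~\ref{cor:lp} the right-hand side is part of the totally unimodular matrix. We do not prove the Hirsch bound for a totally unimodular $A_0$ with an arbitrary $b$; as far as we know, that problem is open.

\paragraph{Relation to previous work.}
The Hirsch bound is known for network flow polytopes~\cite{BDF18} and dual transportation polyhedra~\cite{Bal84}. For general totally unimodular polyhedra, the bounds of~\cite{DF94,BDEHN14} were improved to $O(d^3\log d)$ in~\cite{DH16}. Together with~\cite[Theorem~1.3]{BKMN26} this gives $d_e(B,B')=O(r^4\log r)$ in the regular case. For arbitrary polytopes, a disproof of the polynomial Hirsch conjecture has been announced by OpenAI, as reported in~\cite{CW26}. Naddef~\cite{Nad89} proved the Hirsch bound for $0/1$-polytopes. His argument needs boundedness, see~\cite{Bla26}, and unboundedness is also the main difficulty here, see Example~\ref{ex}.

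Our proof uses Seymour's decomposition theorem~\cite{Sey80} in a form due to Aprile and Fiorini~\cite{AF22}. The decomposition was applied to unoriented exchange sequences in~\cite{BMS24}. Two further ideas are borrowed: following the target path from its first vertex, from the graphic case in~\cite{BN25}, and doubling common elements, which is the wedge construction of~\cite{KW67}. The new step is to replace one piece of the decomposition by at most four elements, solve the smaller problem, and lift the solution. The lifted sequence is not a path, but its consecutive members are close enough for the gaps to be filled by induction.

\section{General bounds}\label{sec:general}

Our reference for oriented matroids is~\cite{BLSWZ99}. Throughout, $\M$ is regular and $A=(a_f)_{f\in E}$ is a totally unimodular representation. Any two orientations of a regular matroid differ by a reorientation~\cite[Section~7.9]{BLSWZ99}. So every totally unimodular representation of the underlying matroid represents $\M$ after some columns are negated. We also use the following consequence of Cramer's rule.

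\begin{enumerate}[label=(U)]
\item If a column of a totally unimodular matrix is a combination of linearly independent columns, then all coefficients lie in $\{0,\pm1\}$.
\end{enumerate}

A \emph{flow} is a vector $x\in\R^E$ with $Ax=0$. For $S\subseteq E$, let $\chi^S$ be the incidence vector of $S$ and let $a(S)=\sum_{f\in S}a_f$. A set $Z\ni e$ is an $e$-positive circuit exactly when the flows supported on $Z$ are the multiples of $\chi^Z$. Two distinct $e$-positive circuits $Z,Z'$ are adjacent in the graph of $P$ exactly when every flow supported on $Z\cup Z'$ has the form $\lambda\chi^Z+\mu\chi^{Z'}$.

The first lemma is contained in the proof of~\cite[Theorem~1.3]{BKMN26}. We include the short argument for the regular case.

\begin{lemma}\label{lem:edge}
Let $Z,Z'$ be adjacent $e$-positive circuits and let $B$ be a basis with $C(B,e)=Z$. One can reach a basis with fundamental circuit $Z'$ by exchanges that insert distinct elements of $Z'\setminus Z$, such that all earlier bases have fundamental circuit $Z$.
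\end{lemma}

\begin{proof}
The flows supported on $(Z\cup Z')-e$ are the multiples of $\chi^{Z'}-\chi^Z$. Hence $Z\triangle Z'$ is the only circuit in this set. Choose $f\in Z'\setminus Z$ and $g\in Z\setminus Z'$. The set $I=(Z\cup Z')-e-f$ is independent, so we can insert the elements of $I\setminus B$ one at a time, always removing an element outside $I$. All these bases contain $Z-e$. Once the basis contains $I$, exchanging $g$ for $f$ gives a basis containing $Z'-e$.
\end{proof}

\begin{definition}
An \emph{instance} $(\M,e,X,Y)$ consists of a regular oriented matroid and two $e$-positive circuits with $X\cap Y=\{e\}$ and $X\cup Y=E$. The elements of $X-e$ are \emph{old} and those of $Y-e$ are \emph{new}. A sequence of sets $Z_0,\ldots,Z_m$ is \emph{monotone} if, for every element $f$, the sequence $\chi^{Z_0}_f,\ldots,\chi^{Z_m}_f$ changes its value at most once.
\end{definition}

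All our results follow from the next theorem, whose proof occupies Sections~\ref{sec:graphic} and~\ref{sec:regular}.

\begin{theorem}\label{thm:key}
In every instance, the graph of $P$ contains a monotone path from $X$ to $Y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonrev}]
Restrict $\M$ to $X\cup Y$. Replace each element of $(X\cap Y)-e$ by two parallel copies, one in $X$ and one in $Y$. This is an instance, so it has a monotone path.

Now identify the copies again. A circuit through $e$ never contains both copies of an element, so it becomes an $e$-positive circuit of $\M$. Every flow supported on the union of two consecutive images lifts to the union of the two original circuits. Therefore consecutive images are equal or adjacent, and we discard repetitions.

An old element is absent during a final part of the path, and a new element during an initial part. An element of $(X\cap Y)-e$ is absent when both of its copies are. In each case the indices are consecutive. It follows that only elements of $Y-e$ enter along the path, each at most once. Some element enters in every step, so $k\le|Y|-1$. By symmetry $k\le|X|-1$.
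\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=C(B,e)$ and $Y=C(B',e)$. Apply Lemma~\ref{lem:edge} to each edge of the path from Theorem~\ref{thm:nonrev}. This inserts distinct elements of $Y-e\subseteq B'$ and ends in a basis $B''\supseteq Y-e$. Then insert the elements of $B'\setminus B''$ one at a time, always removing an element outside $B'$. These last bases all contain $Y-e$, so they are $e$-embracing. Only elements of $B'$ have been inserted, each at most once.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
Take $A=[A_0\mid -b]$ and let $e$ be the last column. The feasible bases are then the $e$-embracing bases. Let $Y$ be the fundamental circuit of the target basis. By linear programming duality, the objective agrees on the feasible region, up to a constant, with $\bar c^\top x$ for some $\bar c\ge0$ that vanishes on $Y-e$. In the sequence just constructed, all basic solutions are $0/1$-vectors, and only coordinates in $Y-e$ ever increase.
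\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tope}]
Regular oriented matroids are closed under duality, so the tope is a cross-section of the cone of nonnegative flows of some regular $\M$. Assume $d\ge1$. Delete the elements that vanish on this cone. Then contract, one at a time, the elements whose nonnegativity constraint is redundant. This changes the cone only by a linear isomorphism. Now $|E|=m$ and $d=m-r-1$, where $r$ is the rank, and the vertices of the tope are the positive circuits.

If two positive circuits $X,Y$ share an element $e$, then their distance is at most $|Y|-1\le r$ by Theorem~\ref{thm:nonrev}. If they are disjoint, let $Z$ be a neighbor of $X$ in the face of flows supported on $X\cup Y$. Then $Z$ meets $Y$, so the distance from $X$ to $Y$ is at most $r+1=m-d$.
\end{proof}

A monotone path cannot be built greedily, even in a graph.

\begin{example}\label{ex}
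Let $e=ts$. Let $X-e$ be the directed path $s,1,2,3,4,t$, and let $Y-e$ be the directed path $s,4,2,3,1,t$, which uses its own arc $f$ from $2$ to $3$. Replacing the old arc from $2$ to $3$ by $f$ gives a neighbor $Z$ of $X$. The only $e$-positive circuits containing $f$ are $Z$ and $Y$. They are not adjacent, because their union contains the path $s,4,t$. So no monotone path from $X$ to $Y$ starts with $X,Z$.
\end{example}

The following notion excludes this behavior.

\begin{definition}
Two $e$-positive circuits $Z,Z'$ form a \emph{tight pair} if every flow supported on $Z\cup Z'$ is constant on $Z\cap Z'$. A \emph{splitting} of an instance is a monotone sequence $X=Z_0,\ldots,Z_m=Y$ of $e$-positive circuits in which every pair $(Z_{i-1},Z_i)$ is tight and different from $(X,Y)$.
\end{definition}

Equal or adjacent circuits form a tight pair. By a \emph{minimal counterexample} we mean an instance that violates Theorem~\ref{thm:key} with $|E|$ as small as possible.

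\begin{lemma}\label{lem:min}
A minimal counterexample has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The circuits $X$ and $Y$ are distinct and not adjacent.
\item No two elements of $E-e$ take the same value in every flow.
\item There is no splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Two elements as in (b) would be both old or both new. Contracting one of them would give a smaller instance with an isomorphic polyhedron, and its monotone path would lift.

For (c), let $(Z,Z')$ be a pair of distinct consecutive circuits in a splitting. Restrict $\M$ to $Z\cup Z'$ and contract $(Z\cap Z')-e$. The flows of this minor are the restrictions of the flows supported on $Z\cup Z'$. By tightness, the contracted coordinates of such a flow all equal $x_e$. So the polyhedron of the minor is isomorphic to the face of $P$ supported on $Z\cup Z'$, and the images of $Z,Z'$ form an instance with $|Z\triangle Z'|+1$ elements.

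If $Z\triangle Z'=E-e$, then monotonicity forces $(Z,Z')=(X,Y)$, which is excluded. So the instance is smaller, and the graph of $P$ has a monotone path from $Z$ to $Z'$. Concatenating these paths gives a monotone path from $X$ to $Y$, a contradiction.
\end{proof}

\section{Graphic and cographic oriented matroids}\label{sec:graphic}

In the graphic oriented matroid of a digraph, the flows are the circulations. For a path $X$ and two of its vertices $u,v$, we write $X[u,v]$ for the subpath between them.

\begin{lemma}\label{lem:graphic}
A minimal counterexample is not graphic.
\end{lemma}

\begin{proof}
Since $X\ne Y$, the arc $e=ts$ is not a loop. So $X-e$ and $Y-e$ are directed paths from $s$ to $t$. They share an inner vertex, as otherwise $X$ and $Y$ would be adjacent. Let $v$ be the first such vertex along $Y$, and put $Z=Y[s,v]\cup X[v,t]\cup\{e\}$. This is an $e$-positive circuit different from $X$ and $Y$.

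The set $Z\cap X$ is a directed path whose inner vertices have degree two in $Z\cup X$. Hence every circulation on $Z\cup X$ is constant on it. The same holds for $Z\cap Y$ in $Z\cup Y$. So $X,Z,Y$ is a splitting, contrary to Lemma~\ref{lem:min}.
\end{proof}

In the cographic oriented matroid of a connected digraph $D=(V,E)$, the flows are the \emph{tensions} of potentials $y\in\R^V$, given by $x_{uv}=y(v)-y(u)$. Let $\delta(U)$ be the set of arcs with exactly one end in $U$. Call a nonempty set $U\subsetneq V$ an \emph{upper shore} if $U$ and $V\setminus U$ induce connected subgraphs and all arcs of $\delta(U)$ enter $U$. The positive circuits are the sets $\delta(U)$ with $U$ an upper shore.

\begin{lemma}\label{lem:cographic}
A minimal counterexample is not cographic.
\end{lemma}

\begin{proof}
Write $e=st$, $X=\delta(U)$, and $Y=\delta(U')$, where $U,U'$ are upper shores containing $t$ but not $s$.

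Nested upper shores $W\subseteq W'$ of this kind give a tight pair. Indeed, if the tension of $y$ is supported on $\delta(W)\cup\delta(W')$, then $y$ is constant on $W$ and on $V\setminus W'$. Every common arc goes from $V\setminus W'$ to $W$.

Since $E=X\cup Y$, no arc joins two vertices outside $U\cup U'$. Thus all arcs at $s$ leave $s$. Also $U\cup U'$ is connected, and every other vertex has a neighbor in it. So $V-s$ is an upper shore containing $U$ and $U'$. If it differs from both, then $X,\delta(V-s),Y$ is a splitting.

By symmetry we may therefore assume $U=V-s$. No arc lies inside $U'\subseteq U$, so $U'=\{t\}$. Each remaining vertex has at least one arc from $s$, at least one arc to $t$, and no other arcs. By Lemma~\ref{lem:min}(a) there are at least two such vertices. If $v$ is one of them, then $\{v,t\}$ is an upper shore strictly between $U'$ and $U$. This again gives a splitting.
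\end{proof}

\section{Regular oriented matroids}\label{sec:regular}

We use sums of binary matroids as defined in~\cite{Sey80,AF22}. In a $2$-sum, the parts have at least three elements each and share one element. In a $3$-sum, they have at least seven elements each and share a triangle. The shared set is deleted from the sum. A connected matroid is $3$-connected if it is not a $2$-sum, and sums of regular matroids are regular.

\begin{theorem}[Seymour~\cite{Sey80}; {\cite[Theorem~6]{AF22}}]\label{thm:seymour}
Let $\N$ be a $3$-connected regular matroid other than $R_{10}$. There is a tree whose nodes are labeled by graphic or cographic matroids and whose edges correspond to $3$-sums, such that performing these sums in any order yields $\N$.
\end{theorem}

We need only one end of this tree, and we describe it in linear terms. For $x\in\R^{E_2}$ with $E_2\subseteq E$, we write $Ax=\sum_{f\in E_2}x_fa_f$.

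\begin{definition}
A \emph{leaf} of $\M$ consists of a partition $E=E_1\cup E_2$ with $e\in E_1$, together with additional columns that keep a suitable representation $A$ totally unimodular. These are either a single column $t_1$ spanning a line $H$, or three columns with $t_1+t_2+t_3=0$ spanning a plane $H$. The vectors $\pm t_i$ are the \emph{roots}. We require:
\begin{enumerate}[label=(L\arabic*)]
\item $A(x|_{E_2})\in H$ for every flow $x$.
\item Some column $a_f$ with $f\in E_2$ lies outside $H$.
\item If $H$ is a line, then $|E_1|\ge2$. If $H$ is a plane, then $|E_1|\ge4$ and the leaf has one of the following two types.
\end{enumerate}
\emph{Graphic type.} The set $E_2$ is the arc set of a digraph with three terminal vertices. For $x\in\R^{E_2}$, we have $Ax\in H$ exactly when $x$ obeys conservation at all other vertices. The plane $H$ is identified with the triples of net outflows at the terminals, and the roots are the unit flows from one terminal to another.

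\smallskip\noindent
\emph{Cographic type.} The set $E_2$ is the arc set of a connected digraph with terminals $b_1,b_2,b_3$, not necessarily distinct. For $x\in\R^{E_2}$, we have $Ax\in H$ exactly when $x$ is the tension of a potential $y$. In that case $Ax=\sum_i y(b_i)t_i$.
\end{definition}

\begin{lemma}\label{lem:leaf}
A minimal counterexample has a leaf.
\end{lemma}

\begin{proof}
Every element lies in a circuit with $e$, so $\M$ is connected. Let $\N$ be the simplification of its underlying matroid, with $e$ representing its own parallel class. By Lemmas~\ref{lem:graphic} and~\ref{lem:cographic}, $\N$ is neither graphic nor cographic.

We check that $\N\ne R_{10}$. If $X$ or $Y$ were a parallel pair, then $\N$ would be a circuit or a single element, hence graphic. So $X$ and $Y$ give two intersecting circuits that cover $\N$. In $R_{10}$, circuits have at most six elements and the ground set is a disjoint union of circuits. The intersection of our two circuits would then have one or two elements. It would also be a disjoint union of circuits, being the symmetric difference of the two circuits and the ground set. This is impossible in a simple matroid.

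Thus $\N$ is a $2$-sum, or Theorem~\ref{thm:seymour} gives a tree with at least two end nodes. In the latter case, split off an end node that does not contain $e$. After restoring parallel elements, we obtain in both cases a sum of regular matroids $\M_1$ and $\M_2$ on $E_1\cup T$ and $E_2\cup T$, with $e\in E_1$. Here $T$ is a single element or a triangle, and if $T$ is a triangle then $\M_2$ is graphic or cographic.

The generalized parallel connection of $\M_1$ and $\M_2$ along $T$, which is the same sum with $T$ retained, is regular~\cite{Bry75}. Take a totally unimodular representation of it, signed so that the columns in $E$ represent $\M$. The spans of $E_1\cup T$ and $E_2\cup T$ meet in the span $H$ of $T$, which gives (L1). If $|T|=1$, then $E_1$ and $E_2$ each contain at least two parallel classes. If $|T|=3$, they each contain at least four, while $H$ contains at most three. This gives (L2) and the size conditions in (L3).

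It remains to determine the type when $T$ is a triangle. If $\M_2$ is graphic, orient its graph so that flows are circulations. The vertices of $T$ are then the terminals of a leaf of graphic type.

If $\M_2$ is cographic, orient its connected graph so that flows are tensions. Then $T$ is a minimal cut with connected sides $V'$ and $V''$. One side, say $V'$, induces an arc whose column lies outside $H$. As in~\cite{AF22}, we split along this cut: move the arcs inside $V''$ from $E_2$ to $E_1$. Let $b_1,b_2,b_3$ be the ends in $V'$ of the arcs of $T$.

The flows supported on $T$ and the arcs inside $V'$ are the tensions of potentials that vanish on $V''$. With suitable signs of the $t_i$, this is the condition defining the cographic type. Finally, every flow of $\M$ restricts to a tension on the arcs inside $V'$, so (L1) still holds.
\end{proof}

From now on we fix a minimal counterexample and a leaf. The next lemma remains valid if copies of roots are added to $A$ as further columns.

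\begin{lemma}\label{lem:root}
Let a positive circuit be partitioned into nonempty sets $J,J'$ with $a(J)\in H$. Then $a(J)$ is a root.
\end{lemma}

\begin{proof}
Put $p=a(J)=-a(J')$. Both sets are independent, and their spans meet only in $\R p$. If $p$ is a multiple of a root, then $p$ is a root by (U).

Otherwise $H$ is a plane, and one of the two spans, say that of $J$, meets $H$ only in $\R p$. Then $J$ together with $t_1$ is independent. Write $t_2=\mu p+\nu t_1$, so that $t_3=-\mu p-(\nu+1)t_1$. By (U) we have $\nu\in\{0,-1\}$. Thus $t_2$ or $t_3$ is a multiple of $p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:segments}
Each of $X\cap E_2$ and $Y\cap E_2$ is independent and has a partition into at most two sets, called \emph{segments}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each segment $S$, the vector $a(S)$ is a root.
\item A vector $x$ supported on $X\cap E_2$, or on $Y\cap E_2$, satisfies $Ax\in H$ exactly when it is constant on each segment.
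\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=X\cap E_2$, and assume $J\ne\emptyset$. It is a proper subset of $X$, so it is independent. By (L1) and Lemma~\ref{lem:root}, $p=a(J)$ is a root. If the span of $J$ meets $H$ only in $\R p$, then $J$ is the only segment.

Otherwise $H$ is a plane contained in the span of $J$. Write $p=p_1+p_2$ with roots $p_1,p_2$. By (U), $p_i=Ax^i$ for vectors $x^i\in\{0,\pm1\}^J$. Since $x^1+x^2=\chi^J$, these are the incidence vectors of two sets that partition $J$. These sets are the segments, and (b) follows from independence. The proof for $Y$ is the same.
\end{proof}

We call a segment old or new according to its elements. For a set $\rho$ of segments, let $\bigcup\rho$ be their union and let $a(\rho)=\sum_{S\in\rho}a(S)$.

An old and a new segment may cross, so their union need not be part of a circuit. The next lemma provides a substitute for that union. It is the only place where the type of the leaf matters.

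\begin{lemma}\label{lem:connector}
Suppose that $H$ is a plane. Let $\sigma$ be a set of old segments, $\tau$ a set of new segments, $o\in\sigma$, $n\in\tau$, and $p$ a root. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\sigma=\{o\}$, $\tau=\{n\}$, and $a(o)=a(n)=p$.
\item $a(o)+a(n)=p$, and $a(S)\in\{a(o),a(n)\}$ for all $S\in\sigma\cup\tau$.
\end{enumerate}
Then there is an independent set $Q\subseteq\bigcup(\sigma\cup\tau)$ with $a(Q)=p$ such that the following hold for $\rho\in\{\sigma,\tau\}$ and every $x$ supported on $Q\cup\bigcup\rho$ with $Ax\in H$.
\begin{enumerate}[label=(\roman*)]
\item In case \emph{(a)}, $Ax\in\R p$.
\item If $Ax=\lambda a(\rho)+\mu p$, then $x$ equals $\lambda+\mu$ on $Q\cap\bigcup\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Graphic type.} By Lemma~\ref{lem:segments}, each segment is a directed path between two terminals that avoids the third. Two old segments together form a forest, so they meet only in a terminal. The same holds for two new segments. Name the terminals $\alpha,\beta,\gamma$ so that $p$ is the unit flow from $\alpha$ to $\gamma$.

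In case (a) take $Q=o$. Neither $o$ nor $n$ touches $\beta$, which gives (i). Property (ii) holds for $\rho=\sigma$ because $o$ is independent, and for $\rho=\tau$ because $Q\cap n=\emptyset$.

In case (b) we may assume, by the symmetry between old and new, that $o$ runs from $\alpha$ to $\beta$ and $n$ from $\beta$ to $\gamma$. Let $z$ be the first vertex of $o$ that lies on $n$, and put
\[
Q=o[\alpha,z]\cup n[z,\gamma].
\]
This is a directed path from $\alpha$ to $\gamma$. We have $Q\cap\bigcup\sigma=o[\alpha,z]$. In the digraph $Q\cup\bigcup\sigma$, the vertex $\alpha$ has degree one. The inner vertices of $o[\alpha,z]$ have degree two and are not terminals. So on $o[\alpha,z]$ the vector $x$ equals its net outflow at $\alpha$. This outflow is $\lambda+\mu$, since both $a(\sigma)$ and $p$ have outflow one at $\alpha$.

Similarly, $Q\cap\bigcup\tau=n[z,\gamma]$. In $Q\cup\bigcup\tau$, the vertex $\gamma$ has degree one and the inner vertices of $n[z,\gamma]$ have degree two. So on this path $x$ equals its net inflow at $\gamma$, which is $\lambda+\mu$.

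\medskip
\emph{Cographic type.} Let $D=(V,E_2)$ be the digraph of the leaf. A tension satisfies $Ax=0$ exactly when its potential is equal at all terminals. Hence a set $J\subseteq E_2$ is independent exactly when every component of $D-J$ contains a terminal. In that case the span of $J$ meets $H$ in a space whose dimension is the number of components minus one. It follows that each segment $S$ equals $\delta(U_S)$ for an upper shore $U_S$, and that $a(S)=\sum_{b_i\in U_S}t_i$.

Reversing all arcs and negating all $t_i$ preserves the description of the leaf. So, after renumbering, we may assume $p=t_2+t_3$. For $S\in\sigma\cup\tau$ we then have $b_1\notin U_S$. In case (a), $U_S$ contains both $b_2$ and $b_3$. In case (b), $U_S$ contains exactly one of them, and both possibilities occur.

If $S\ne S'$ both lie in $\sigma$, or both in $\tau$, then $U_S\cap U_{S'}=\emptyset$. Indeed, $S\cup S'$ is independent, so $a(S)\ne a(S')$. The set $U_S\cap U_{S'}$ is then a union of components of $D-(S\cup S')$ that contains no terminal.

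Delete the vertices of all $U_S$ with $S\in\sigma\cup\tau$, let $K$ be the component of $b_1$ in what remains, and put $Q=\delta(K)$. Each arc of $Q$ joins $K$ to some $U_S$, so it belongs to $S$ and leaves $K$. Thus $\chi^Q$ is the tension of $\chi^{V\setminus K}$, and $a(Q)=t_2+t_3=p$. Every component of $D-Q$ other than $K$ contains some $U_S$, and therefore a terminal. So $Q$ is independent.

Now let $x$ be the tension of $y$, supported on $Q\cup\bigcup\rho$. No arc of this support lies inside $K$ or inside a set $U_S$ with $S\in\rho$. These sets are connected, so $y$ is constant on each of them. Normalize $y=0$ on $K$. Then
\[
Ax=y(b_2)t_2+y(b_3)t_3 .
\]
In case (a) we have $y(b_2)=y(b_3)$, which proves (i). For (ii), let $S\in\rho$ and $b_i\in U_S$. An arc of $Q\cap S$ goes from $K$ to $U_S$, so $x$ has value $y(b_i)$ on it. This is the coefficient of $t_i$ in $Ax$ with respect to the basis $t_2,t_3$. Both $a(\rho)$ and $p$ have coefficient one at $t_i$, so the value is $\lambda+\mu$.
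\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that the theorem fails, and fix a minimal counterexample with a leaf as above. We construct a splitting.

Form $\M'$ by replacing each segment $S$ with a single element, also called $S$, whose column is the root $a(S)$. Then $\M'$ is regular. By (L2) some segment has at least two elements, so $\M'$ has fewer elements than $\M$. The \emph{expansion} of a subset of $\M'$ is obtained by replacing each of its segments with the elements of that segment. Call the subset \emph{pure} if its segments are all old or all new, and \emph{mixed} otherwise. By (L1) and Lemma~\ref{lem:segments}(b):
\begin{enumerate}[label=(P)]
\item The flows of $\M'$ supported on a pure set correspond bijectively to the flows of $\M$ supported on its expansion, by copying the value of each segment to its elements.
\end{enumerate}
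In particular, $X$ and $Y$ are the expansions of $e$-positive circuits $X'$ and $Y'$ of $\M'$. The instance $(\M',e,X',Y')$ is smaller, so it has a monotone path
\[
X'=Z'_0,Z'_1,\ldots,Z'_k=Y'.
\]
Put $R_i=Z'_i\cap E_1$, and let $\sigma_i$ be the set of segments in $Z'_i$. As a proper subset of a circuit, $\sigma_i$ is independent, so $|\sigma_i|\le\dim H$.

\begin{claim}\label{claim:span}
Suppose that $\sigma_{i-1}\cup\sigma_i$ spans $H$. Let $x$ be a flow of $\M$ such that $x|_{E_1}$ is supported on $R_{i-1}\cup R_i$. Then there are $\lambda,\mu$ with $\lambda+\mu=x_e$ and
\[
x|_{E_1}=\lambda\chi^{R_{i-1}}+\mu\chi^{R_i},\qquad
A(x|_{E_2})=\lambda a(\sigma_{i-1})+\mu a(\sigma_i).
\]
\end{claim}

\begin{proof}[Proof of the claim]
By (L1), we can extend $x|_{E_1}$ by values on $\sigma_{i-1}\cup\sigma_i$ to a flow of $\M'$. This flow is supported on the union of the adjacent circuits $Z'_{i-1}$ and $Z'_i$, so it is a combination of their incidence vectors.
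\end{proof}

\begin{claim}\label{claim:parallel}
If $\sigma_{i-1}=\{o\}$ and $\sigma_i=\{n\}$, where $o$ is old, $n$ is new, and $a(o)=\pm a(n)$, then $a(o)=a(n)$ and $R_{i-1}=R_i$.
\end{claim}

\begin{proof}[Proof of the claim]
There is a flow of $\M'$ supported on $\{o,n\}$ with value $1$ at $o$. It has the form $\lambda\chi^{Z'_{i-1}}+\mu\chi^{Z'_i}$. The coordinates $o$ and $e$ give $\lambda=1$ and $\mu=-1$, and both assertions follow.
\end{proof}

\begin{claim}\label{claim:mixed}
If some $Z'_i$ is mixed, then the mixed indices form an interval $[g,h]$ with $0<g\le h<k$, on which $\sigma_i=\{o,n\}$ is constant. Moreover, $\sigma=\sigma_{g-1}$, $\tau=\sigma_{h+1}$, and $p=a(o)+a(n)$ satisfy the hypotheses of Lemma~\ref{lem:connector}(b).
\end{claim}

\begin{proof}[Proof of the claim]
A mixed $\sigma_i$ consists of one old segment $o$ and one new segment $n$, and these span the plane $H$. Old segments only leave and new segments only enter. This gives the first assertion. It also shows that $\sigma$ contains $o$ and no new segment, and that $\tau$ contains $n$ and no old segment. By Lemma~\ref{lem:root} applied to $Z'_g$, the vector $p$ is a root.

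Suppose that $\sigma=\{o,o'\}$. Then $a(o)+a(o')$ is a root too. Exactly two roots give a root when added to $a(o)$, namely $a(n)$ and $-a(o)-a(n)$. If $a(o')=-a(o)-a(n)$, then $\chi^{\{o,o',n\}}$ is a flow of $\M'$, and so it equals $\lambda\chi^{Z'_{g-1}}+\mu\chi^{Z'_g}$. The coordinates $o'$ and $n$ give $\lambda=\mu=1$, which contradicts the coordinate $e$. Hence $a(o')=a(n)$. The argument for $\tau$ is symmetric.
\end{proof}

We now lift the path. If $Z'_i$ is pure, let $Z_i$ be its expansion, which is an $e$-positive circuit by (P). If $Z'_i$ is mixed, let $Z_i=R_i\cup Q$, where $Q$ is the set that Lemma~\ref{lem:connector}(b) provides for the data of Claim~\ref{claim:mixed}.

The latter set is also an $e$-positive circuit. Its incidence vector is a flow because $a(Q)=p=-a(R_i)$. Conversely, let $x$ be a flow supported on it. Since $o$ and $n$ span $H$, the vector $x|_{E_1}$ extends to a flow on the circuit $Z'_i$. So $x=x_e$ on $R_i$ and $A(x|_{E_2})=x_ep$. As $Q$ is independent, $x=x_e$ on $Q$.

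Next we examine each step from $i-1$ to $i$. There are four cases.

\medskip\noindent
\emph{Case 1: $Z'_{i-1}\cup Z'_i$ is pure.} By (P), the circuits $Z_{i-1}$ and $Z_i$ are adjacent, so they form a tight pair.

\medskip\noindent
\emph{Case 2: both circuits are pure, their union is mixed, and $\sigma_{i-1}\cup\sigma_i$ spans $H$.} Here $Z_{i-1}\cap Z_i=R_{i-1}\cap R_i$, so the pair is tight by Claim~\ref{claim:span}.

\medskip\noindent
\emph{Case 3: both circuits are pure, their union is mixed, and $\sigma_{i-1}\cup\sigma_i$ does not span $H$.} Then $H$ is a plane, and $\sigma_{i-1}=\{o\}$ and $\sigma_i=\{n\}$ span the same line. By Claim~\ref{claim:parallel}, $a(o)=a(n)=:p$ and $R_{i-1}=R_i=:R$. Take $Q$ from Lemma~\ref{lem:connector}(a), and insert $R\cup Q$ between $Z_{i-1}$ and $Z_i$.

Let $x$ be a flow supported on $R\cup Q\cup o$. By (i) we have $A(x|_{E_2})\in\R p$. So $x|_{E_1}$ extends to a flow on the circuit $Z'_{i-1}$, which gives $x=x_e$ on $R$ and $A(x|_{E_2})=x_ep$. As $Q$ is independent, this shows that $R\cup Q$ is an $e$-positive circuit. By (ii), we also have $x=x_e$ on $Q\cap o$. Thus $(Z_{i-1},R\cup Q)$ is tight. The same argument shows that $(R\cup Q,Z_i)$ is tight.

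\medskip\noindent
\emph{Case 4: at least one of the two circuits is mixed.} Let $x$ be a flow supported on $Z_{i-1}\cup Z_i$. Claim~\ref{claim:span} applies and gives $x=x_e$ on $R_{i-1}\cap R_i$.

If both circuits are mixed, the claim gives $A(x|_{E_2})=x_ep$, so $x=x_e$ on $Q$. Otherwise the pure circuit has the set of segments $\rho\in\{\sigma,\tau\}$, and the claim gives $A(x|_{E_2})=\lambda a(\rho)+\mu p$ with $\lambda+\mu=x_e$. Then $x=x_e$ on $Q\cap\bigcup\rho$ by (ii). In both situations the pair is tight.

\medskip
The resulting sequence is monotone. On $E_1$ it follows the monotone path of $\M'$. On $E_2$ it consists of a shrinking union of old segments, then possibly one set $Q$, and then a growing union of new segments. If $Q$ occurs, its old elements belong to the set just before it, and its new elements belong to the set just after it.

It remains to show that no consecutive pair equals $(X,Y)$. In Case 1 this holds because $X$ and $Y$ are not adjacent. Suppose that a pair from one of the other cases equals $(X,Y)$. Since $X\cup Y=E$, the arguments above then show that every flow restricts on $E_1$ to a combination of $\chi^{X\cap E_1}$ and $\chi^{Y\cap E_1}$. By Lemma~\ref{lem:min}(b), $E_1$ contains at most one old and one new element, so $|E_1|\le3$.

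By (L3), $H$ is therefore a line, and we are in Case 2. Claim~\ref{claim:parallel} now gives $X\cap E_1=Y\cap E_1$. Hence $E_1=\{e\}$, contrary to (L3).

We have constructed a splitting, which contradicts Lemma~\ref{lem:min}(c).
\end{proof}

\end{document}
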